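\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Manifolds with cross blocking]
      {Closed Riemannian manifolds\\ with cross blocking}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A closed Riemannian manifold has \emph{cross blocking} if, for any two
distinct points closer together than the diameter, all the geodesics
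between them can be intercepted by two other points. Lafont and Schmidt
conjectured that this property characterizes the compact rank one
symmetric spaces.

Here it is proved that every closed manifold other than a real projective
space of constant curvature contains two points joined by three geodesics
with disjoint interiors, at a distance below any prescribed number greater
than the injectivity radius.

It follows that the manifolds with cross blocking are exactly the Blaschke
manifolds. Together with the recent solution of the Blaschke
conjecture~\cite{OpenAI}, this proves the conjecture of Lafont and Schmidt.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

This note answers a question about the blocking of light: On which closed
Riemannian manifolds do two point obstacles suffice to hide a point from
any other point that lies at less than the maximal distance? I show that
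this property, known as \emph{cross blocking}, holds if and only if the
injectivity radius equals the diameter. By the recent solution of the
Blaschke conjecture~\cite{OpenAI}, the only examples are therefore the
compact rank one symmetric spaces.

Most of the work goes into a sharper statement. Let $\rho$ be the
injectivity radius, and suppose that, for some $\varepsilon>0$, no two
distinct points at distance less than $\rho+\varepsilon$ are joined by
three geodesics with disjoint interiors. Then every geodesic is closed, of
length $2\rho$, and the manifold is a real projective space of constant
curvature. Neither this statement nor the equivalence with the Blaschke
condition depends on~\cite{OpenAI}.

The problem goes back to a 2007 paper of Lafont and Schmidt~\cite{LS}, who
conjectured that cross blocking characterizes the compact rank one
symmetric spaces. They observed that Blaschke manifolds have cross
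blocking, and they proved the converse under an additional regularity
hypothesis. Schmidt and Souto~\cite{SS} then proved the conjecture for
surfaces. They also showed that, in any dimension, cross blocking
characterizes the round sphere if one assumes in addition that each point
can be hidden from itself by a single obstacle. To my knowledge, it has
remained unknown in every dimension above two whether cross blocking alone
implies the Blaschke condition.

The plan of the proof resembles Bryant's treatment of geodesically
reversible Finsler $2$-spheres~\cite{Bryant}. He first shows that the
geodesics leaving a point refocus and, by following them backwards, that
they all close up. He then applies a rigidity theorem of LeBrun and
Mason~\cite{LM} for closed geodesics on~$\bbR\bbP^2$. The same steps occur
below, with the wiedersehen theorem supplying the rigidity. In Bryant's
setting, refocusing is a consequence of the curvature equation. Here there
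is no such equation, and refocusing comes instead from a bifurcation
argument, which at first applies only in some directions. Reversal of
geodesics and the homology of the loop space are then used to show that no
direction is left out.

The Morse theory that is needed can be found in~\cite{Milnor}, and the
facts about Blaschke manifolds in~\cite{Besse}.

The companion conjecture of~\cite{BG} and~\cite{LS}, that a closed manifold
in which \emph{every} pair of points can be blocked by a finite set must be
flat, is not addressed here.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Rays and broken geodesics}\label{sec: rays}

This section fixes the terminology and proves a local statement about
conjugate points.

\subsection{Blocking}
Throughout, $M$ is a closed, connected, smooth Riemannian manifold of
dimension $n\ge2$, with distance function~$d$ and injectivity
radius~$\rho$. Set
\[
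L=2\rho .
\]
Geodesics have unit speed unless they are being regarded as points of a
path space. The unit sphere in $T_xM$ is $S_xM$, and $\gamma_v$ is the
geodesic with initial velocity $v\in S_xM$. A geodesic \emph{loop} may have
a corner at its base point, while a \emph{closed} geodesic may not.
Homology is taken with coefficients in~$\bbZ_2$.

Three elementary facts will be used repeatedly.
\begin{enumerate}
\item[(G1)] A geodesic segment of length at most $\rho$ is minimizing. Two
segments of length less than $\rho$ with the same endpoints coincide.
\item[(G2)] No geodesic segment of positive length coincides with its own
reverse, since its velocity at the midpoint would vanish.
\item[(G3)] Every geodesic loop has length at least~$L$, as one sees by
cutting it in half. Hence a segment shorter than $L$ is injective, and a
closed geodesic of length $L$ is simple.
\end{enumerate}

\begin{definition}[Cross blocking]
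A \emph{ray} from $x$ to $y$ is a geodesic segment from $x$ to $y$ whose
interior passes through neither point. The \emph{blocking number} $b(x,y)$
is the least cardinality of a subset of $M\setminus\{x,y\}$ that meets
every ray from $x$ to~$y$. The manifold has \emph{cross blocking} if
$b(x,y)\le2$ whenever $0<d(x,y)<\diam M$. It is a \emph{Blaschke manifold}
if $\rho=\diam M$.
\end{definition}

\begin{definition}[Triples]
A \emph{triple} between distinct points $x$ and $y$ consists of three rays
from $x$ to $y$ with pairwise disjoint interiors. Call $M$
\emph{triple-free} if there is an $\varepsilon>0$ such that no two points
with $0<d(x,y)<\rho+\varepsilon$ are joined by a triple.
\end{definition}

\begin{remark}\label{rem: triplefree}
Points joined by a triple have $b(x,y)\ge3$. Thus, a manifold that has
cross blocking and is not Blaschke is triple-free, with
$\varepsilon=\diam M-\rho$. No other use will be made of blocking numbers.
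\end{remark}

\subsection{The energy}
Fix an integer $N\ge2$. For $p,q\in M$ and
$z=(z_1,\dots,z_{N-1})\in M^{N-1}$, put $z_0=p$, $z_N=q$, and
\begin{equation}\label{eq: energy}
E_{p,q}(z)=N\sum_{i=1}^N d(z_{i-1},z_i)^2 .
\end{equation}
This is a smooth function of $(p,q,z)$ on the open set where consecutive
points are at distance less than~$\rho$. Its critical points in $z$ are the
geodesic segments $c$ from $p$ to $q$ of length $\ell<N\rho$, divided into
$N$ equal parts, and the critical value is~$\ell^2$. The kernel of the
Hessian is the space of Jacobi fields vanishing at both ends. The index is
the number of conjugate points in the interior of~$c$, counted with
multiplicity \cite[\S\S14--16]{Milnor}. If $p$ and $q$ move with velocities
$\dot p$ and~$\dot q$, then the value at~$c$ changes at the rate
\begin{equation}\label{eq: firstvar}
2\ell\bigl(\la \dot q,c'(\ell)\ra-\la \dot p,c'(0)\ra\bigr).
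\end{equation}
The integer $N$ will always be taken large enough for the segments under
discussion.

\subsection{Bifurcation}
It is classical that other geodesics branch off at a conjugate
point~\cite{ML}. What is needed here is that, if all of the branching takes
place at the conjugate point itself, then it is as large as the
multiplicity allows. The proof is a variant of the method of B\"ohme and
Marino~\cite{Bohme,Marino}, who find bifurcating solutions as extrema on
small spheres.

\begin{lemma}[Vertical bifurcation]\label{lem: bifurcation}
Let $f(t,\zeta)=f_t(\zeta)$ be smooth near the origin of
$\bbR\times\bbR^m$. Suppose that $\zeta=0$ is a critical point of each
$f_t$, with Hessian~$H_t$, and that $\frac{\d}{\d t}H_t|_{t=0}$ is negative
definite on $K=\ker H_0$. Suppose also that, on some neighborhood of the
origin, $f_t$ has no critical point other than $0$ when $t\ne0$. Then the
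critical points of $f_0$ near $0$ form a smooth submanifold of
dimension~$\dim K$.
\end{lemma}

\begin{proof}
The case $K=0$ is clear, so assume $K\ne0$. Write
$\zeta=(\xi,\eta)\in K\oplus K^\perp$. The equation $f_\eta=0$ has a unique
local solution $\eta=\varphi(t,\xi)$, and $\varphi(t,0)=0$. Put
\[
h(t,\xi)=f\bigl(t,\xi,\varphi(t,\xi)\bigr)-f(t,0).
\]
The critical points of $f_t$ correspond to those of $h(t,\cdot)$, so it
suffices to show that every small $\xi$ is a critical point
of~$h(0,\cdot)$.

The function $h$ vanishes to second order along $\xi=0$. Its Hessian there
is $A_t-B_tD_t^{-1}B_t^{\mathsf T}$, where $A_t$, $B_t$, and $D_t$ are the
blocks of~$H_t$. Since $A_0=0$ and $B_0=0$, this Hessian vanishes at $t=0$
and has negative definite $t$-derivative. Thus, in polar coordinates
$\xi=r\theta$,
\[
h=r^2\,U(t,r,\theta),\qquad U(0,0,\theta)=0,\qquad U_t(0,0,\theta)<0,
\]
with $U$ smooth. Because $h_r=r(2U+rU_r)$, the implicit function theorem
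gives a smooth function $\tau(r,\theta)$, with $\tau(0,\theta)=0$, such
that $h_r=0$ at $t=\tau(r,\theta)$.

Evaluating everything at $t=\tau(r,\theta)$, define
\[
s=r\sqrt{-U_t},\qquad G=h+\tau s^2 .
\]
Since $\partial s/\partial r>0$ at $r=0$, one can use $(s,\theta)$ as
coordinates, and the level sets of $s$ are transverse to the radial
direction for small $s>0$. Since $h_t=-s^2$,
\begin{equation}\label{eq: dG}
\d G=h_\xi\cdot\d\xi+2\tau s\,\d s .
\end{equation}

Consider a point with $s>0$ at which $G(s,\cdot)$ is critical.
By~\eqref{eq: dG}, the covector $h_\xi$ annihilates the tangent space of
the level set of~$s$. It also annihilates the radial direction, by the
choice of~$\tau$. Hence $h_\xi=0$. As $\xi\ne0$, the hypothesis forces
$\tau=0$, and then~\eqref{eq: dG} gives $\d G=0$ at this point.

Now, $\max_\theta G(s,\theta)$ is a Lipschitz function of~$s$. Wherever it
is differentiable, its derivative is the value of $\partial G/\partial s$
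at a maximizing~$\theta$, which has just been shown to vanish. It is
therefore constant, and equal to its value $0$ at $s=0$. The same is true
of the minimum, so $G$ vanishes identically. The preceding paragraph then
applies at every point with $s>0$ and gives $\tau=0$ and $h_\xi=0$ there,
as required.
\end{proof}

\begin{proposition}[Refocusing]\label{prop: refocusing}
Let $\gamma$ be a geodesic with $\gamma(0)=x$, let $T>0$, and let $\nu\ge0$
be the multiplicity of $\gamma(T)$ as a conjugate point of $x$
along~$\gamma$. Suppose that, for all small $t\ne0$, every geodesic from
$x$ to $\gamma(T+t)$ has initial velocity~$\pm\gamma'(0)$. Then the
geodesics from $x$ to $\gamma(T)$ that are close to $\gamma|_{[0,T]}$ form
a smooth manifold of dimension~$\nu$, and they all have length~$T$.
\end{proposition}

\begin{proof}
Use a parallel frame along $\gamma$ to identify its tangent spaces
with~$\bbR^n$. Let $f_t(\zeta)$ be the value of $E_{x,\gamma(T+t)}$ at the
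point with $z_i=\exp_{\gamma(i(T+t)/N)}\zeta_i$. Then $0$ is a critical
point of each~$f_t$, and for $t\neq0$ it is the only one in a fixed
neighborhood. Writing $R(r)$ for the Jacobi operator at $\gamma(r)$, the
Hessian is
\[
H_t(\zeta)=2\int_0^1\Bigl(|\dot Y|^2
   -(T+t)^2\bigl\la R\bigl((T+t)s\bigr)Y,Y\bigr\ra\Bigr)\d s ,
\]
where $Y(s)$ is the broken Jacobi field that vanishes at the ends and has
$Y(i/N)=\zeta_i$. This field is stationary for the integral among all
fields with these values, so its dependence on $t$ does not contribute to
the $t$-derivative.

If $\zeta\in\ker H_0$, then $Y(s)=J(Ts)$ for a Jacobi field $J$ with
$J(0)=J(T)=0$. The Jacobi equation gives
\[
\frac{\d}{\d r}\Bigl(r|J'|^2+r\la RJ,J\ra-\la J,J'\ra\Bigr)
   =\bigl\la(2R+rR')J,J\bigr\ra ,
\]
and therefore
\[
\frac{\d}{\d t}\Big|_{t=0}H_t(\zeta)
 =-2\int_0^T\bigl\la(2R+rR')J,J\bigr\ra\,\d r=-2T\,|J'(T)|^2 .
\]
This is negative for $\zeta\ne0$, so Lemma~\ref{lem: bifurcation} applies.
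Finally, the energy is constant on a connected manifold of critical points.
\end{proof}

\section{The shortest closed geodesics}\label{sec: closed}

For the whole of this section, $M$ is assumed to be triple-free. For
$x\in M$, let $\cC_x\subset S_xM$ be the compact set of those $v$ for which
$\gamma_v$ is a closed geodesic of length~$L$. Reversing geodesics shows
that
\begin{equation}\label{eq: symmetric}
\cC_x=-\cC_x .
\end{equation}
The goal is to prove that $\cC_x=S_xM$ for every~$x$.

\subsection{Existence and chords}
The results of this subsection are close to the opening steps of Schmidt
and Souto's argument~\cite{SS}. Proofs are given because the present
hypothesis is weaker than theirs.

\begin{proposition}[No conjugate points at distance~$\rho$]
\label{prop: noconj}
The endpoints of a geodesic segment of length $\rho$ are not conjugate
along it.
\end{proposition}

\begin{proof}
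Suppose that $\gamma(\rho)$ is conjugate to $x=\gamma(0)$ along~$\gamma$.
Put $y_t=\gamma(\rho+t)$, and let $E_t$ be the function $E_{x,y_t}$ with
$N=2$, defined near $m=\gamma(\rho/2)$. By~(G1), $m$ is a minimum of~$E_0$.
I claim that, for some arbitrarily small $t\ge0$, the function $E_t$ has
three critical points arbitrarily close to~$m$.

If $m$ is not an isolated critical point of $E_0$, take $t=0$. Otherwise,
let $B$ be a small closed coordinate ball about $m$ that contains no other
critical point. Then $E_0>E_0(m)$ on $B\setminus\{m\}$. Recall that the
gradient of a function has Brouwer index $1$ at an isolated critical point
that is a local minimum~\cite{Amann}. Hence, for small $t>0$, the gradient
of $E_t$ has degree $1$ on~$\partial B$, and the minimum of $E_t$ on $B$ is
attained in the interior. The midpoint of $\gamma|_{[0,\rho+t]}$ is a
critical point of positive Morse index, and it is nondegenerate because
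conjugate points along $\gamma$ are isolated. If it and the minimum were
the only critical points in~$B$, the degree would be $1\pm1$. This proves
the claim.

Thus, for any $\delta\in(0,\rho/4)$, there are three distinct geodesics
from $x$ to a point~$y$ such that their lengths and $d(x,y)$ are all within
$\delta$ of~$\rho$. By~(G3), they are rays, and no two of them have the
same initial velocity or the same final velocity.

Suppose that two of them meet at an interior point~$z$, at times
$s_1\ge s_2$. By~(G1), $s_1\ge\rho$. Then $d(z,y)<\delta$, so
$s_2\ge d(x,z)>\rho-2\delta$. Both segments from $z$ to $y$ are now shorter
than $3\delta<\rho$, so they coincide, which is impossible. The three rays
therefore form a triple. Since $\delta$ is arbitrary, this contradicts the
assumption on~$M$.
\end{proof}

\begin{proposition}[Loops of length $L$]\label{prop: closing}
Every geodesic loop of length $L$ is a closed geodesic, and at least one
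such loop exists.
\end{proposition}

\begin{proof}
This is Klingenberg's argument~\cite{Klingenberg}. Let two distinct
geodesics of length $\rho$ run from $p$ to~$q$. If their final velocities
were not opposite, some vector at $q$ would have negative inner product
with both. By Proposition~\ref{prop: noconj}, both geodesics persist when
$q$ is moved slightly in that direction. Both become shorter, which
contradicts~(G1). Reversing the two geodesics shows that their initial
velocities are opposite too, so together they form a closed geodesic.

By~(G2), this applies to the two halves of any loop of length~$L$. For
existence, choose $p$ with a cut point $q$ at distance~$\rho$. Since $q$ is
not conjugate to $p$ along any minimizing geodesic, there are two
minimizing geodesics from $p$ to~$q$.
\end{proof}

\begin{proposition}[Chords]\label{prop: chords}
Let $\gamma$ be a closed geodesic of length~$L$. Any geodesic segment
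joining two distinct points of $\gamma$ runs along~$\gamma$.
\end{proposition}

\begin{proof}
Let $c$ be such a segment that does not run along~$\gamma$. Any two points
of $\gamma$ are joined by a minimizing arc of~$\gamma$, of length at
most~$\rho$. So, by~(G1), the times at which $c$ meets $\gamma$ are at
least $\rho$ apart. Since the endpoints of $c$ are distinct, there are two
consecutive such times at which $c$ passes through distinct points $p$
and~$q$. The part of $c$ between these times and the two arcs of $\gamma$
from $p$ to $q$ form a triple. As $d(p,q)\le\rho$, this is a contradiction.
\end{proof}

\subsection{Absence of triples implies refocusing}
For $v\in\cC_x$ and $T>0$, let $\nu_v(T)$ be the multiplicity of
$\gamma_v(T)$ as a conjugate point of $x$ along~$\gamma_v$.

\begin{corollary}\label{cor: refocus}
Let $v\in\cC_x$.
\begin{enumerate}
\item If $T$ is not a multiple of~$L$, then $\nu_v(T)=0$.
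\item For each integer $j\ge1$, the geodesic loops at $x$ that are close to
$\gamma_v|_{[0,jL]}$ form a manifold of dimension $\nu_v(jL)$, and they all
have length~$jL$.
\item Near~$v$, the set $\cC_x$ is a smooth submanifold of $S_xM$ of
dimension~$\nu_v(L)$.
\item Regard $\cC_x$ as a set of critical points of~$E_{x,x}$. It has a
compact neighborhood on which $E_{x,x}\ge L^2$, with equality only
on~$\cC_x$.
\end{enumerate}
\end{corollary}

\begin{proof}
For any $T>0$ and small $t\ne0$, the point $\gamma_v(T+t)$ is different
from~$x$. So Proposition~\ref{prop: chords} supplies the hypothesis of
Proposition~\ref{prop: refocusing}. This gives~(2). If $T$ is not a
multiple of~$L$, then $\gamma_v|_{[0,T]}$ is isolated among the geodesics
with the same endpoints, again by Proposition~\ref{prop: chords}, and (1)
follows.

Statement~(3) follows from the case $j=1$ of~(2) and
Proposition~\ref{prop: closing}. At each point of~$\cC_x$, the Hessian of
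$E_{x,x}$ has index $0$, by~(1), and its kernel is the tangent space
of~$\cC_x$, by~(3). The Morse--Bott lemma now gives~(4).
\end{proof}

\begin{remark}[Lens spaces]
The absence of chords is not enough to finish the proof. In the quotient of
the unit sphere $S^3\subset\mathbb C^2$ by the fourth roots of unity, the
images of the Hopf circles are closed geodesics of length $L=\pi/2$ that
satisfy the conclusion of Proposition~\ref{prop: chords}. Yet the general
geodesic closes only at length~$2L$. It is the next proposition that rules
out this behavior.
\end{remark}

\subsection{Absence of triples implies that loops close up}

\begin{proposition}[Loops]\label{prop: loops}
If $\cC_x$ is not empty, then the initial velocity of every geodesic loop
at $x$ belongs to~$\cC_x$.
\end{proposition}

\begin{proof}
Suppose that $c:[0,\ell]\to M$ is a geodesic loop at $x$ with
$u=c'(0)\notin\cC_x$. One may assume that $\ell$ is the first time at which
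$c$ returns to~$x$. Put $e=-c'(\ell)$. Then $e\ne u$, by~(G2). Also
$e\notin\cC_x$, since otherwise the reverse of $c$, and hence $c$ itself,
would run along a closed geodesic of length~$L$. By
Proposition~\ref{prop: chords}, $c$ meets $\gamma_w$ only at~$x$, for each
$w\in\cC_x$.

For small $a>0$, consider the distinct points
\[
p_a=c(a)=\exp_x(au),\qquad q_a=c(\ell-a)=\exp_x(ae).
\]
They are joined by a minimizing segment $\sigma_a$, of length at most~$2a$,
and by $c_a=c|_{[a,\ell-a]}$. A third geodesic will be found that completes
these to a triple.

\emph{The third geodesic.}
Let $B$ be the neighborhood in Corollary~\ref{cor: refocus}(4), write
$E_a=E_{p_a,q_a}$, and let $z_a$ minimize $E_a$ on~$B$. Along some sequence
$a\to0$, to which attention is restricted from now on, $z_a$ converges to a
minimum of $E_0$ on~$B$. This limit is $\gamma_w|_{[0,L]}$ for some
$w\in\cC_x$. In particular, $z_a$ is eventually an interior point of~$B$.
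It thus represents a geodesic $g_a$ from $p_a$ to~$q_a$, and $g_a$
converges smoothly to~$\gamma_w|_{[0,L]}$.

Now compare $z_a$ with the point $z^*\in B$ that represents the
\emph{reversed} geodesic $\gamma_{-w}|_{[0,L]}$, which is available
by~\eqref{eq: symmetric}. Since $E_a(z_a)\le E_a(z^*)$ and
$E_0(z_a)\ge E_0(z^*)$,
\[
E_a(z_a)-E_0(z_a)\le E_a(z^*)-E_0(z^*).
\]
Divide by $a$ and let $a\to0$. By~\eqref{eq: firstvar}, the result is
$\la w,e-u\ra\le\la-w,e-u\ra$, that is,
\begin{equation}\label{eq: sign}
\la w,u-e\ra\ge0 .
\end{equation}

\emph{Intersections away from~$x$.}
Choose $\delta<\rho/4$ so small that $c$ meets the closed ball $D$ of
radius $\delta$ about $x$ only in $c([0,\delta])$ and
$c([\ell-\delta,\ell])$. For small~$a$, the segment $\sigma_a$ lies in~$D$.
Moreover, $c_a$ and $g_a$ do not meet outside~$D$, since $c$ and $\gamma_w$
meet only at~$x$.

The part of $c_a$ in $D$ consists of two disjoint radial segments,
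\[
c^+=c([a,\delta])\quad\text{and}\quad c^-=c([\ell-\delta,\ell-a]),
\]
which issue from $p_a$ and $q_a$, respectively. For small~$a$, the part of
$g_a$ in $D$ is contained in its initial and final segments of
length~$2\delta$. Call these $g^+$ and~$g^-$. They too issue from $p_a$
and~$q_a$, respectively. All four segments are taken to include their
endpoints.

\emph{Intersections near~$x$.}
As $a\to0$, the directions of $c^+$ and $g^+$ at $p_a$ tend to $u$ and~$w$,
which are distinct. So, by~(G1), these two segments meet only at~$p_a$.
Likewise, $c^-$ and $g^-$ meet only at~$q_a$, since $e\ne-w$.

Next, suppose that $g^+$ meets $c^-$ for arbitrarily small~$a$. Use normal
coordinates at~$x$, in which $\gamma_w(s)=sw$. Since $g_a\to\gamma_w$
in~$C^1$, one has $g_a(s)=au+s\,w_{a,s}$ for $0\le s\le2\delta$, where
$w_{a,s}\to w$ uniformly in~$s$. An intersection is a solution of
\[
au+s\,w_{a,s}=s'e,\qquad s,s'\ge0 .
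\]
Divide by $a+s+s'$ and pass to a convergent subsequence. This produces
numbers $\alpha,\beta,\beta'\ge0$, with sum~$1$, such that
$\beta w=\beta'e-\alpha u$. Taking the inner product with $u-e$ gives
\begin{equation}\label{eq: crossing}
\beta\,\la w,u-e\ra=-(\alpha+\beta')\bigl(1-\la u,e\ra\bigr).
\end{equation}
The left side is nonnegative, by~\eqref{eq: sign}, while $\la u,e\ra<1$.
Hence $\alpha=\beta'=0$ and $\beta=1$, which gives the absurdity $w=0$. So
$g^+$ misses $c^-$ for small~$a$. In the same way, intersections of $g^-$
with $c^+$ would give $\beta w=\alpha e-\beta'u$, which again leads
to~\eqref{eq: crossing}. So $g^-$ misses~$c^+$.

In particular, neither $c^+$ nor $g^+$ contains~$q_a$, and neither $c^-$
nor $g^-$ contains~$p_a$. It follows that $c_a$ and $g_a$ are rays, and
their interiors have been shown to be disjoint.

Finally, if $c^+$ or $g^+$ met the interior of~$\sigma_a$, then, by~(G1),
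it would begin along~$\sigma_a$. Being longer than~$\sigma_a$, it would
contain~$q_a$, which it does not. The same reasoning applies to $c^-$
and~$g^-$. Thus $\sigma_a$, $c_a$, and $g_a$ form a triple between points
at distance at most~$2a$, contrary to the assumption on~$M$.
\end{proof}

\begin{corollary}\label{cor: multiplicity}
Let $v\in\cC_x$, and let $k$ be the dimension of $\cC_x$ at~$v$. Then
$\nu_v(jL)=\nu_{-v}(jL)=k$ for all $j\ge1$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop: loops}, the loops in
Corollary~\ref{cor: refocus}(2) are exactly the $j$-fold iterates of the
$\gamma_w$ with $w\in\cC_x$ near~$v$. Hence $\nu_v(jL)=k$.
By~\eqref{eq: symmetric}, $\cC_x$ also has dimension $k$ at~$-v$.
\end{proof}

\subsection{Absence of triples implies periodicity}
It remains to determine~$k$. This is done by computing the homology of the
loop space, using the cycles of Bott and Samelson~\cite{BS}.

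\begin{proposition}[Periodicity]\label{prop: periodicity}
Every geodesic of $M$ is closed of length~$L$. Moreover,
$\pi_1(M)\simeq\bbZ_2$, and each of these closed geodesics represents the
generator.
\end{proposition}

\begin{proof}
Let $x$ be a point with $\cC_x\ne\emptyset$; there is one, by
Proposition~\ref{prop: closing}. Choose $v\in\cC_x$, let $C$ be the
component of $\cC_x$ that contains~$v$, and put $k=\dim C$. Note that $C$
is a closed manifold, by Corollary~\ref{cor: refocus}(3).

Fix $a\in(0,\rho)$, put $y=\gamma_v(a)$, and let $\Omega$ be the Hilbert
manifold of $H^1$ paths $[0,1]\to M$ from $x$ to~$y$, with its energy
function~$E$. By Proposition~\ref{prop: chords}, the critical points of $E$
are
\[
c_j^+=\gamma_v|_{[0,\,jL+a]}\quad\text{and}\quad
c_j^-=\gamma_{-v}|_{[0,\,jL+L-a]},\qquad j\ge0 .
\]
Their lengths are distinct. By Corollaries~\ref{cor: refocus}(1)
and~\ref{cor: multiplicity}, they are nondegenerate, and $c_j^\pm$ has
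index~$jk$. Thus $\Omega$ has the homotopy type of a complex with one cell
of dimension $jk$ for each~$c_j^\pm$.

If $k=0$, then $\Omega$ has infinitely many components, all of them
contractible. So $M$ is aspherical and $\pi_1(M)$ is infinite. Each
component contains some~$c_j^\pm$, so $\pi_1(M)$ is generated
by~$\gamma_v$. Then $M$ is homotopy equivalent to a circle, which is
impossible, since $H_n(M)\ne0$ and $n\ge2$. Hence $k\ge1$.

\emph{The homology of~$\Omega$.}
Define $\kappa_j^+:C^j\to\Omega$ by sending $(w_1,\dots,w_j)$ to the
constant speed path that runs once around each of
$\gamma_{w_1},\dots,\gamma_{w_j}$ in turn and then follows~$c_0^+$. Define
$\kappa_j^-:(-C)^j\to\Omega$ in the same way, using~$c_0^-$. Each of these
maps is a smooth embedding of a closed manifold of dimension~$jk$. Its
image passes through $c_j^\pm$ and lies in the level set of $E$ through
that point.

Let $c$ be one of the $c_j^\pm$, let $\kappa$ be the corresponding
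embedding, and put $\lambda=E(c)$ and $\Omega^\lambda=\{E\le\lambda\}$. In
a Morse chart at~$c$,
\[
E=\lambda-|\xi|^2+|\eta|^2,\qquad \xi\in\bbR^{jk}.
\]
The cell attached at $c$ corresponds to the generator of
$H_{jk}(\Omega^\lambda,\Omega^\lambda\setminus\{c\})$, and $\xi$ maps this
group isomorphically onto $H_{jk}(\bbR^{jk},\bbR^{jk}\setminus\{0\})$. On
the image of $\kappa$ one has $|\eta|=|\xi|$. Since $\kappa$ is an
immersion, $\xi\circ\kappa$ is therefore a local diffeomorphism at the
single point~$\kappa^{-1}(c)$. It follows that the fundamental class of the
domain of $\kappa$ maps to the generator. In this way every cell is
completed to a cycle, and the classes $[\kappa_j^\pm]$ form a basis
of~$H_*(\Omega)$.

In particular, $H_0(\Omega)$ has the basis $c_0^+,c_0^-$. So
$\pi_1(M)\simeq\bbZ_2$, and $\gamma_v|_{[0,L]}$ is the generator. Because
$C$ is connected, $\kappa_j^+$ and $\kappa_j^-$ take values in different
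components of~$\Omega$. Consequently, each of the two components has
homology $\bbZ_2$ in the degrees $0,k,2k,\dots$ and none in the other
degrees.

\emph{The Pontryagin ring.}
Composing with the reverse of $c_0^+$ identifies~$\Omega$, up to homotopy,
with the space $\Omega_x$ of loops at~$x$. Under this identification,
$[\kappa_j^+]$ becomes the Pontryagin power~$\mu^j$, where
$\mu\in H_k(\Omega_x)$ is the class of the family of loops
$\gamma_w|_{[0,L]}$ with $w\in C$. Thus $\mu^j\ne0$ for all~$j$.

Let $\iota\in H_0(\Omega_x)$ be the class of~$\gamma_v|_{[0,L]}$, so that
$\iota^2=1$. Both $\iota\mu$ and $\mu\iota$ are nonzero classes of degree
$k$ in the identity component, so they are equal. Call this class~$X$. Then
$X^j=\iota^j\mu^j\ne0$. The identity component of $\Omega_x$ is the loop
space of the double cover~$\tilde M$, and hence, as a ring,
\[
H_*(\Omega\tilde M)=\bbZ_2[X],\qquad\deg X=k .
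\]

The bar spectral sequence~\cite{RS} converges to $H_*(\tilde M)$ from
\[
\Tor^{H_*(\Omega\tilde M)}(\bbZ_2,\bbZ_2)=\Tor^{\bbZ_2[X]}(\bbZ_2,\bbZ_2),
\]
and this is nonzero only in the total degrees $0$ and $k+1$. Since
$\tilde M$ is a closed $n$-manifold, $H_n(\tilde M)\ne0$. Therefore
$k=n-1$.

Thus $C$ is open and closed in the connected manifold~$S_xM$, so
$\cC_x=S_xM$. Every point $p\in M$ lies on a geodesic through~$x$, so
$\cC_p\ne\emptyset$. The whole argument therefore applies at~$p$ and at any
vector in~$\cC_p$, which completes the proof.
\end{proof}

\begin{remark}[Compactness]
On the flat cylinder $S^1\times\bbR$, the geodesics between two given
points have at most two distinct midpoints, and it follows that there are
no triples. Almost none of its geodesics are closed, however. This is the
case $k=0$ above, and it shows that the proof cannot be confined to a
neighborhood of one closed geodesic.
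\end{remark}

\section{Classification}\label{sec: classification}

The main theorems can now be deduced from rigidity results for manifolds
whose geodesics are closed.

\subsection{Consequences of periodicity}
The first of these results is the wiedersehen theorem. It is due to
Green~\cite{Green} for $n=2$. In general it combines work of Berger and
Kazdan \cite[Appendices D and~E]{Besse}, Weinstein~\cite{Weinstein}, and
Yang~\cite{Yang}.

\begin{theorem}[Green, Berger--Kazdan, Weinstein, Yang]
\label{thm: wiedersehen}
A closed, connected Riemannian manifold of dimension at least~$2$ in which
the cut locus of every point is a single point, at a distance independent
of the point, is a round sphere.
\end{theorem}

\begin{theorem}\label{thm: triples}
Let $M$ be a closed, connected Riemannian manifold of dimension $n\ge2$
with injectivity radius~$\rho$. Unless $M$ is isometric to $\bbR\bbP^n$
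with a metric of constant curvature, there are, for every $\varepsilon>0$,
points $x$ and $y$ with $0<d(x,y)<\rho+\varepsilon$ that are joined by
three rays with pairwise disjoint interiors.
\end{theorem}

\begin{proof}
If the conclusion fails, then $M$ is triple-free, and
Proposition~\ref{prop: periodicity} applies. Let $\phi$ be the nontrivial
deck transformation of the double cover~$\tilde M$. Every geodesic leaving
a point $p\in\tilde M$ arrives at $\phi(p)$ at time~$L$. A shortest path
from $p$ to $\phi(p)$ projects to a geodesic loop in~$M$, so its length is
at least~$L$, by~(G3). Hence all the geodesics leaving $p$ minimize up to
time~$L$, when they meet, and the cut locus of $p$ is~$\{\phi(p)\}$. By
Theorem~\ref{thm: wiedersehen}, $\tilde M$ is a round sphere and $\phi$ is
its antipodal map.
\end{proof}

\begin{corollary}\label{cor: RPn}
A closed, connected Riemannian manifold of dimension $n\ge2$ satisfies
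$b(x,y)\le2$ for all $x\ne y$ if and only if it is $\bbR\bbP^n$ with a
metric of constant curvature.
\end{corollary}

\begin{proof}
Two distinct points of the standard $\bbR\bbP^n$ lie on a unique line, so
exactly two rays join them. The converse follows from
Theorem~\ref{thm: triples}.
\end{proof}

\begin{remark}[Sharpness]
The exception in Theorem~\ref{thm: triples} is necessary, by
Corollary~\ref{cor: RPn}. The round sphere shows that the bound
$d(x,y)<\rho+\varepsilon$ cannot be improved to $d(x,y)<\rho$.
\end{remark}

\subsection{Cross blocking}

\begin{theorem}\label{thm: crossblocking}
A closed, connected Riemannian manifold of dimension $n\ge2$ has cross
blocking if and only if it is a Blaschke manifold.
\end{theorem}

\begin{proof}
Suppose that $M$ has cross blocking and that $\rho<\diam M$. By
Remark~\ref{rem: triplefree} and Theorem~\ref{thm: triples}, $M$ is a real
projective space of constant curvature. But then $\rho=\diam M$, a
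contradiction.

The converse is the observation of Lafont and Schmidt~\cite{LS}. In a
Blaschke manifold, every geodesic is closed of length~$2\rho$
\cite[Chapter~5]{Besse}. Let $0<d(x,y)<\rho$. On any geodesic through $x$
and~$y$, the shorter arc between them is minimizing, by~(G1), so it is the
unique minimizing segment. There is therefore only one such geodesic, and
its two arcs are the only rays from $x$ to~$y$.
\end{proof}

The last step uses the following theorem from the recent
preprint~\cite{OpenAI}.

\begin{theorem}[The metric Blaschke theorem]\label{thm: blaschke}
A closed, connected, smooth Riemannian manifold of positive dimension whose
injectivity radius equals its diameter is, up to scale, a compact rank one
symmetric space with its standard metric.
\end{theorem}

Since the compact rank one symmetric spaces are Blaschke manifolds,
Theorems~\ref{thm: crossblocking} and~\ref{thm: blaschke} give the
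conjectured classification.

\begin{corollary}[The Lafont--Schmidt conjecture]\label{cor: LS}
A closed, connected Riemannian manifold of dimension $n\ge2$ has cross
blocking if and only if it is, up to scale, isometric to a compact rank one
symmetric space. \qed
\end{corollary}

\begin{remark}[The argument of Schmidt and Souto]
In~\cite{SS}, it is shown that every closed geodesic $\gamma$ in a closed
manifold of dimension at least two has a chord, that is, a geodesic segment
with endpoints on $\gamma$ that does not run along~$\gamma$. In view of
Proposition~\ref{prop: chords}, the difficult case is the one in which the
chord returns to its starting point. Their additional hypothesis
$b(x,x)=1$ excludes this case.

Such chords do occur on~$\bbR\bbP^n$, so they cannot be excluded in
general. Corollary~\ref{cor: refocus} and Propositions~\ref{prop: loops}
and~\ref{prop: periodicity} show instead that they form a manifold of
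closed geodesics, and that this manifold contains every direction.
\end{remark}

\end{document}
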